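# Jordan blocks of standard $U_q(\widehat{\mathfrak{sl}}_2)$-modules via exterior powers: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young and Zegers showed that the Jordan grades of $\phi_1^+$ on an $\ell$-weight space of a standard $U_q(\widehat{\mathfrak{sl}}_2)$-module are the sorted coefficients of a product of Gaussian binomials. We give a short proof, valid for every standard module and every $q$ that is not a root of unity. One explicit map, read off from the Drinfeld relations, identifies the $\ell$-weight space with a tensor product of exterior powers.

Their theorem also asserts that the Jordan filtration of $\phi_1^+$ equals the joint filtration of all the Cartan modes. This clause is false in general. We determine exactly when it holds and prove a replacement for it.

## 1. Introduction

### Setting

Let $q\in\mathbb C^*$ not be a root of unity. Let $U$ be the quantum loop algebra of $\mathfrak{sl}_2$, with Drinfeld generators $K^{\pm1}$, $h_r$ $(r\ne0)$ and $x_j^\pm$ $(j\in\mathbb Z)$. Its commutative subalgebra $U^0$ is generated by $K^{\pm1}$ and the $h_r$, or equivalently by the coefficients of
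$$\phi^\pm(u)=\sum_{r\ge0}\phi^\pm_{\pm r}u^{\pm r}=K^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}h_{\pm r}u^{\pm r}\Big).$$
The $\ell$-weight spaces of a module are the joint generalized eigenspaces of $U^0$.

Let $V_a$ be the two-dimensional module with Drinfeld polynomial $1-au$. Let $P=\prod_{s=1}^p(1-a_su)^{n_s}$, with the $a_s\in\mathbb C^*$ distinct and numbered so that $a_s/a_{s'}\neq q^2$ for $s<s'$. The standard module attached to $P$ is [VV]
$$M=V_{a_1}^{\otimes n_1}\otimes\cdots\otimes V_{a_p}^{\otimes n_p}.$$
Its $\ell$-weight spaces $M_{\mathbf m}$ are indexed by tuples $\mathbf m=(m_s)$ with $0\le m_s\le n_s$. The corresponding monomial of the $q$-character is $\prod_sY_{a_s}^{n_s-m_s}Y_{a_sq^2}^{-m_s}$.

Fix $\mathbf m$ and put
$$d=\sum_s m_s(n_s-m_s),\qquad \sum_{j}\beta_jt^j=\prod_s\binom{n_s}{m_s}_{\!t},\qquad G=\prod_s \mathrm{Gr}(m_s,n_s).$$
The Poincaré polynomial $\sum_j\beta_jt^{2j}$ of $G$ is the coefficient of this monomial in Nakajima's $q,t$-character, normalized as in [YZ].

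Let $N$ be the nilpotent part of $\phi_1^+$ on $M_{\mathbf m}$. Let $\mathcal H$ be the image of $U^0$ in $\operatorname{End}M_{\mathbf m}$. This is a local algebra, and its maximal ideal $\mathfrak n$ is generated by the nilpotent parts of the $\phi^\pm_{\pm r}$. The joint filtration defined in [YZ] is therefore
$$\mathscr F_k=\{w\in M_{\mathbf m}:\mathfrak n^kw=0\}.$$

The main theorem of Young and Zegers [YZ, Theorem 4.4] is the conjunction of two statements.

* **(J)** The sequence $\dim(\ker N^{k+1}/\ker N^k)$, $k\geq 0$, consists of the $\beta_j$ in weakly decreasing order.
* **(F)** $\mathscr F_k=\ker N^k$ for all $k$.

### Previous work

Nakajima [N2] conjectured a relation between $q,t$-characters and Jordan filtrations. I know of two earlier approaches to (J).

Young and Zegers [YZ] start from modules with distinct spectral parameters. They construct a Schur-polynomial basis that survives when the parameters collide, and compute the limiting action by Pieri rules. They then apply Proctor's $\mathfrak{sl}_2$-action [Pr] to the leading term of $N$, and correct the Jordan chains inductively.

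Zegers [Ze] treats all simply laced types, for transcendental $q$. He uses the equivariant $K$-theory of quiver varieties, ampleness of tautological bundles and the hard Lefschetz theorem.

In the geometric realizations, $U^0$ is known to act through tautological classes [GV, N1, RTV]. Neguţ [Ne] has recently defined $q,t$-characters from another filtration, by order of vanishing in shuffle-algebra models of the modules.

### Results

Put
$$R=\mathbb C[z^{\pm1}],\qquad b_s=qa_s,\qquad A_s=R/(z-b_s)^{n_s},\qquad \kappa_r=\frac{q^{2r}-q^{-2r}}{r(q-q^{-1})}\ne0 .$$
Let $\eta_r$ be the eigenvalue of $h_r$ on the highest weight vector of $M$. For $f\in R$, multiplication by $f$ on $A_s$ extends to a derivation $\rho_s(f)$ of the exterior algebra $\bigwedge A_s$.

**Theorem 1.** *There is an isomorphism*
$$M_{\mathbf m}\;\cong\;E:=\textstyle\bigotimes_s\bigwedge^{m_s}A_s$$
*under which $h_r$ acts as $\eta_r-\kappa_r\sum_s\rho_s(z^r)$ for every $r\neq0$. Here $\rho_s$ acts on the $s$-th factor.*

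**Theorem 2.** *Statement (J) holds. More precisely, let $e$ be the nilpotent part on $M_{\mathbf m}$ of $\phi_1^+$ or of any $h_r$. Then for all $k\geq0$,*
$$\dim(\ker e^{k+1}/\ker e^k)=\beta_{\lceil (d+k)/2\rceil},$$
*and these numbers are the $\beta_j$ in weakly decreasing order.*

**Theorem 3.**

1. *We have $\mathcal H\cong H^*(G,\mathbb C)$ and $\dim\mathscr F_k=\dim\mathcal H/\mathfrak n^k$. In particular, $\dim\mathscr F_1=1$.*
2. *Statement (F) holds if and only if $\beta_0=\dots=\beta_d=1$, that is, if and only if $G$ is a point or a projective space.*
3. *In all cases, $\dim\ker N^k=\min\{\dim\ker X: X\in\mathfrak n^k\}$.*

Thus [YZ, Theorem 4.4] cannot be proved exactly as printed. Its formula for the Jordan grades is proved here in full generality for the filtration $\ker N^k$, and its clause (F) is proved in every case where it is true. Section 6 gives an explicit counterexample to (F) in $V_a^{\otimes4}$.

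The main new point is the direct proof of Theorem 1, which is an algebraic counterpart of the geometric description. The whole proof of (J) is in Sections 2–4. It needs no limits, Schur functions, perturbation of Jordan chains or geometry. It does not even use that $M$ is generated by its highest weight vector. To my knowledge, the failure of (F) is also new.

Three ideas are borrowed.

* Encoding products of Drinfeld generators by Laurent polynomials comes from the shuffle algebras of Feigin–Odesskii and Enriquez [En].
* Derivations of an exterior algebra were used as a model for Schubert calculus by Gatto [Ga].
* The use of $\mathfrak{sl}_2$ to study Gaussian binomials is classical; see [St, Pr].

## 2. Standard facts, and reduction to one root

Write $x_j=x_j^-$. Besides $Kx_jK^{-1}=q^{-2}x_j$, we use two of the defining relations:
$$[h_r,x_j]=-\kappa_r\,x_{j+r},\tag{1}$$
$$x_{i+1}x_j-q^{-2}x_ix_{j+1}=-(x_{j+1}x_i-q^{-2}x_jx_{i+1}).\tag{2}$$

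The module $V_a$ has a weight basis $v_+,v_-$ with $x_jv_+=(qa)^jv_-$ [CP]. By the representation theory of $U_q(\mathfrak{sl}_2)$, we have $x_0^n\,v_+^{\otimes n}\ne0$ in $V_a^{\otimes n}$.

The only other input is the triangularity of the coproduct, which also underlies the multiplicativity of $q$-characters ([Da, Proposition 7.1]; see also [He, §2]). Grade $U$ by $\deg x_j^\pm=\pm1$ and $\deg U^0=0$. Then, coefficientwise,
$$\Delta\phi^\pm(u)\equiv\phi^\pm(u)\otimes\phi^\pm(u)\pmod{U_{<0}\otimes U_{>0}}.\tag{3}$$
The opposite coproduct would serve equally well.

For $U^0$-modules $X,X'$, let $X\odot X'$ be their tensor product with $\phi^\pm(u)$ acting as $\phi^\pm(u)\otimes\phi^\pm(u)$. On it, $h_r$ acts as $h_r\otimes1+1\otimes h_r$. Filtering a tensor product by the weight of its first factor, and iterating, we deduce from (3):

> **(T)** A tensor product of finite-dimensional type 1 $U$-modules has a filtration by $U^0$-submodules whose successive quotients are the $\odot$-products of weight spaces of the factors, each occurring once.

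Let $W_s=V_{a_s}^{\otimes n_s}$, and let $W_s[m]$ be its subspace of weight $n_s-2m$. By (1), the eigenvalue of $h_r$ on $v_-\in V_{a_s}$ is its eigenvalue on $v_+$ minus $\kappa_rb_s^r$. By (T), $W_s[m]$ therefore has a single $\ell$-weight, and the only eigenvalue of $h_r$ on $W_1[m_1]\odot\cdots\odot W_p[m_p]$ is
$$\eta_r-\kappa_r\sum_s m_sb_s^r.\tag{4}$$

The $b_s$ are distinct and nonzero, so by Vandermonde these eigenvalues determine $\mathbf m$. Now apply (T) to $M=W_1\otimes\dots\otimes W_p$. Taking a generalized eigenspace is an exact functor, so
$$M_{\mathbf m}\cong W_1[m_1]\odot\cdots\odot W_p[m_p]$$
as $U^0$-modules. It suffices, then, to prove Theorem 1 for $p=1$.

## 3. Proof of Theorem 1

Let $W=V_a^{\otimes n}$, $v=v_+^{\otimes n}$, $b=qa$, $y=z-b$ and $A=R/(y^n)$. Define a linear map $x:R\to\operatorname{End}W$ by $x(z^j)=x_j$. Identify $R^{\otimes m}$ with $\mathbb C[z_1^{\pm1},\dots,z_m^{\pm1}]$, and define linear maps $\pi_m,\Phi_m:R^{\otimes m}\to W[m]$ by
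$$\pi_m(f_1\otimes\dots\otimes f_m)=x(f_1)\cdots x(f_m)\,v,$$
$$\Phi_m(F)=\pi_m(D_mF),\qquad D_m=\prod_{i<j}(z_i-q^{-2}z_j).$$
By (1),
$$h_r\,\Phi_m(F)=\Phi_m\Big(\big(\eta_r-\kappa_r(z_1^r+\dots+z_m^r)\big)F\Big).\tag{5}$$
This is the action required in Theorem 1. It remains to show that $\Phi_m$ induces a bijection $\bigwedge^mA\to W[m]$.

**Step 1: high powers of $y$ act by zero.** Let $\nu$ be the nilpotent part of $h_1$ on $W$. By (4), $h_1=\eta_1-\kappa_1mb+\nu$ on $W[m]$. Hence (1) gives
$$[\nu,x(f)]=-\kappa_1\,x(yf).$$
Since $\operatorname{ad}\nu$ is nilpotent, there is an $L$ with
$$x(y^LR)=0.\tag{6}$$
Since $\nu v=0$, we also have $(-\kappa_1)^nx(y^nf)v=\nu^nx(f)v$. This vanishes because $\dim W[1]=n$. Thus
$$x(y^nR)\,v=0.\tag{7}$$

**Step 2: $\Phi_m$ factors through $\bigwedge^mA$.** Relation (2) says that $\pi_m$ kills $(z_i-q^{-2}z_{i+1})F$ whenever $F$ is symmetric in $z_i,z_{i+1}$. The polynomial $D_m/(z_i-q^{-2}z_{i+1})$ is symmetric in these two variables. So $\Phi_m$ kills every $F$ that is symmetric in two adjacent variables. In other words, $\Phi_m(f_1\otimes\dots\otimes f_m)$ is alternating in $f_1,\dots,f_m$.

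By (7), this expression vanishes when $f_m\in y^nR$. Being alternating, it vanishes when any $f_i\in y^nR$. The $\Phi_m$ therefore define a graded linear map
$$\Phi:\textstyle\bigwedge A\longrightarrow W.$$

**Step 3: $\ker\Phi$ is a left ideal.** Suppose $\Phi_m(F)=0$. By (5), the kernel of $\Phi_m$ in $R^{\otimes m}$ is stable under multiplication by power sums, and hence by the elementary symmetric polynomials $\varepsilon_j(z_1,\dots,z_m)$. Expand the factors of $D_{m+1}$ that contain its first variable. For any $f\in R$ this gives
$$\Phi_{m+1}(f\otimes F)=\sum_{j=0}^m(-q^{-2})^j\,x(z^{m-j}f)\,\Phi_m(\varepsilon_jF)=0 .$$

**Step 4: $\Phi$ is bijective.** Every nonzero left ideal of $\bigwedge A$ contains the line $\bigwedge^nA$. To prove injectivity, it is thus enough to show that $\Phi_n\ne0$.

We have $D_n(b,\dots,b)=(b-q^{-2}b)^{\binom n2}\neq0$. So $D_n$ has an inverse $F$ modulo the ideal $\big((z_1-b)^L,\dots,(z_n-b)^L\big)$. By (6), $\pi_n$ kills this ideal. Therefore
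$$\Phi_n(F)=\pi_n(1)=x_0^nv\ne0.$$
So $\Phi$ is injective, and it is bijective because both spaces have dimension $2^n$. ∎

## 4. Proof of Theorem 2

We have $\phi_1^+=(q-q^{-1})Kh_1$, and $K$ is a nonzero scalar on $M_{\mathbf m}$. So it suffices to treat $h_r$.

The function $g_s=-\kappa_r(z^r-b_s^r)$ has a simple zero at $b_s$, so multiplication by $g_s$ on $A_s$ is a single nilpotent Jordan block. It is therefore the raising operator of an irreducible $\mathfrak{sl}_2$-module structure on $A_s$. By Theorem 1, the nilpotent part of $h_r$ is $e=\sum_s\rho_s(g_s)$. This is exactly the raising operator of the $\mathfrak{sl}_2$-module $E=\bigotimes_s\bigwedge^{m_s}A_s$.

The weights of $A_s$ are $2i-(n_s-1)$ for $0\le i<n_s$, and
$$\sum_{0\le i_1<\dots<i_m<n}t^{\,i_1+\dots+i_m-\binom m2}=\binom nm_{\!t}.$$
Hence the weights of $E$ are the numbers $2j-d$, with multiplicities $\beta_j$. In particular, $\beta_j=\beta_{d-j}$.

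The number $\dim(\ker e^{k+1}/\ker e^k)$ counts the irreducible summands of $E$ of highest weight at least $k$. Let $k'\in\{k,k+1\}$ have the parity of $d$. These summands are exactly the ones containing the weight $k'$, and each contains it once. Their number is thus
$$\beta_{(d+k')/2}=\beta_{\lceil(d+k)/2\rceil}.$$

By its description as a count of summands, this number weakly decreases with $k$. For $0\le k\le d$ it equals $\beta_{\sigma(k)}$, where $\sigma$ is the permutation of $\{0,\dots,d\}$ given by
$$\sigma(k)=\begin{cases}(d+k)/2,&k\equiv d\pmod 2,\\ (d-k-1)/2,&\text{otherwise.}\end{cases}$$
This proves Theorem 2. ∎

**Corollary.** *The coefficient of the monomial of $M_{\mathbf m}$ in the $q,t$-character of $M$ is*
$$\sum_{k=0}^d t^{2\sigma(k)}\dim(\ker N^{k+1}/\ker N^k).$$

This is [YZ, Theorem 5.3] for the filtration $\ker N^k$.

## 5. Proof of Theorem 3

Let
$$B=\bigotimes_sA_s^{\otimes m_s}=\mathbb C[y_{s,i}]\big/(y_{s,i}^{n_s}),\qquad 1\le s\le p,\quad 1\le i\le m_s .$$
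Identify $E$ with the elements of $B$ that are alternating under $\Sigma=\prod_sS_{m_s}$.

By Theorem 1, $\mathcal H$ is generated by the operators $\sum_s\rho_s(f)$ with $f\in R$. By the Chinese remainder theorem, $R\to\prod_sA_s$ is onto. So $\mathcal H$ is generated by the multiplications by the power sums $\sum_iy_{s,i}^j$, for each $s$ separately. Thus $\mathcal H$ is the image of the invariant ring $S=\mathbb C[y_{s,i}]^\Sigma$, and $\mathfrak n$ is the image of its positive-degree part $S_+$.

**(1)** Every alternating polynomial lies in $S\delta$, where $\delta$ is the product of the $p$ Vandermonde determinants. Hence $E=\mathcal H\delta$. Since $\mathcal H$ is commutative and acts faithfully, $E$ is free of rank one over $\mathcal H$.

By the bialternant formula, the kernel of $S\to\mathcal H$ is spanned by the products of Schur polynomials in which, for some $s$, the $s$-th partition has first part greater than $n_s-m_s$. This is the usual presentation of $H^*(G,\mathbb C)$ [Fu, §9.4].

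Let $\langle F,F'\rangle$ be the coefficient of $\prod_{s,i}y_{s,i}^{n_s-1}$ in $FF'$. This form on $B$ is nondegenerate and $\Sigma$-invariant. The antisymmetrizer is therefore a self-adjoint projection, and the form is nondegenerate on its image $E$. Elements of $\mathcal H$ are self-adjoint, so $\mathscr F_k=(\mathfrak n^kE)^\perp$. It follows that
$$\dim\mathscr F_k=\dim E/\mathfrak n^kE=\dim\mathcal H/\mathfrak n^k.$$

**(2)** If (F) holds, then (1) and Theorem 2 give
$$1=\dim\mathscr F_1=\dim\ker N=\max_j\beta_j .$$
Conversely, if $\max_j\beta_j=1$, then $N$ is a single Jordan block, of size $d+1$. Its commutant is $\mathbb C[N]$, so $\mathfrak n=N\mathcal H$ and (F) holds.

For the geometric reformulation, note that $\beta_1$ is the number of $s$ with $0<m_s<n_s$. Suppose there is exactly one such $s$. Then $\beta_2=2$ if $2\le m_s\le n_s-2$, and otherwise $G$ is a projective space and $\beta_0=\dots=\beta_d=1$.

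**(3)** Grade $E$ by polynomial degree minus $\deg\delta$, so that $\dim E_j=\beta_j$. Any $X\in\mathfrak n^k$ maps $E_{\ge j}$ into $E_{\ge j+k}$. Hence, for every $j$,
$$\dim\ker X\ge\beta_j+\dots+\beta_{j+k-1}.$$
By Section 4, the sequence $(\beta_j)$ is symmetric and unimodal, so its $k$ largest terms can be taken to be consecutive. Their sum is $\dim\ker N^k$ by Theorem 2. Since $N^k\in\mathfrak n^k$, the minimum is attained at $N^k$. ∎

## 6. Counterexamples for the joint filtration

**An explicit vector.** Take $M=V_a^{\otimes4}$ and $m=2$, so that $E=\bigwedge^2(\mathbb C[y]/y^4)$. Put $w=1\wedge y^3-y\wedge y^2$. Then
$$\rho(y)w=0,\qquad \rho(y^2)w=2\,y^2\wedge y^3\ne0 .$$
Since $z^2=b^2+2by+y^2$, the vector $w$ is an eigenvector of $h_1$ but not of $h_2$. Thus $w\in\ker N$ and $w\notin\mathscr F_1$.

The formulas of [YZ] confirm this independently. In their basis, take $w=Z_{\{1,4\}}-Z_{\{2,3\}}$. Their Proposition 3.6 gives
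$$(\phi_1^+-\gamma_1^+)w=0,\qquad(\phi_2^+-\gamma_2^+)w=(q^{-4}-q^4)\,Z_{\{3,4\}}\neq0,$$
where $\gamma^+_r$ is the eigenvalue of $\phi^+_r$.

The gap in [YZ, §4] is the claim that it suffices to consider one mode whose Jordan chains have maximal length. Maximality yields Theorem 3(3), but it does not yield inclusions between kernels.

**The second step of the filtration.** Take $p=1$ and $n=2m$. If $0\ne f\in S$ has degree at most $m$, then every exponent in $f\delta$ is less than $n$, so $f\delta\neq0$ in $B$. The kernel of $S\to\mathcal H$ is homogeneous, and therefore lies in degrees greater than $m$. Since $S=\mathbb C[\varepsilon_1,\dots,\varepsilon_m]$, this kernel is contained in $S_+^2$. Theorem 3(1) now gives
$$\dim\mathscr F_2/\mathscr F_1=\dim\mathfrak n/\mathfrak n^2=m .$$

These computations also bear on three related statements.

* For $V_a^{\otimes8}$ and $m=4$, the grade $\mathscr F_2/\mathscr F_1$ has dimension $4$. The coefficients of $\binom84_t$ are
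$$1,1,2,3,5,5,7,7,8,7,7,5,5,3,2,1,1,$$
and none equals $4$. So [YZ, Theorem 5.3], read with the filtration $\mathscr F_k$, fails for every choice of permutation.

* For $V_a^{\otimes4}$ and $m=2$, the formula of [Ze, Theorem 1.1], with the permutation stated there, predicts a two-dimensional joint eigenspace. By Theorem 3(1), that space is a line.

* In the same example, the unsorted conjecture of [N2] predicts that the kernel of $(\phi^\pm(u)-\gamma^\pm(u))^2$ has dimension $\beta_0+\beta_1=2$. This kernel contains $\mathscr F_2$, which has dimension $3$.

The relation with $q,t$-characters should therefore be stated for the Jordan filtration of a single operator, $\phi_1^+$ or any $h_r$. In that form it holds for all standard modules, by Theorem 2.

## References

[CP] V. Chari, A. Pressley, *Quantum affine algebras*, Comm. Math. Phys. 142 (1991), 261–283.

[Da] I. Damiani, *La R-matrice pour les algèbres quantiques de type affine non tordu*, Ann. Sci. École Norm. Sup. 31 (1998), 493–523.

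[En] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, Transform. Groups 5 (2000), 111–120.

[Fu] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[Ga] L. Gatto, *Schubert calculus via Hasse–Schmidt derivations*, Asian J. Math. 9 (2005); arXiv:math/0504293.

[GV] V. Ginzburg, E. Vasserot, *Langlands reciprocity for affine quantum groups of type $A_n$*, Int. Math. Res. Not. 1993, no. 3, 67–85.

[He] D. Hernandez, *Simple tensor products*, Invent. Math. 181 (2010), 649–675.

[N1] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001), 145–238.

[N2] H. Nakajima, *$t$-analogue of the $q$-characters of finite dimensional representations of quantum affine algebras*, in Physics and Combinatorics (Nagoya, 2000); arXiv:math/0009231.

[Ne] A. Neguţ, *$q,t$-characters via shuffle algebras*, arXiv:2612.11690.

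[Pr] R. A. Proctor, *Solution of two difficult combinatorial problems with linear algebra*, Amer. Math. Monthly 89 (1982), 721–734.

[RTV] R. Rimányi, V. Tarasov, A. Varchenko, *Trigonometric weight functions as K-theoretic stable envelope maps for the cotangent bundle of a flag variety*, arXiv:1411.0478.

[St] R. P. Stanley, *Unimodal sequences arising from Lie algebras*, in Combinatorics, Representation Theory and Statistical Methods in Groups, Dekker, 1980, 127–136.

[VV] M. Varagnolo, E. Vasserot, *Standard modules of quantum affine algebras*, Duke Math. J. 111 (2002), 509–533.

[YZ] C. A. S. Young, R. Zegers, *On $q,t$-characters and the $l$-weight Jordan filtration of standard $U_q(\widehat{\mathfrak{sl}}_2)$-modules*, Int. Math. Res. Not. 2012, no. 10, 2179–2211. Statements and numbering are quoted from arXiv:1004.2321.

[Ze] R. Zegers, *$q,t$-characters and the structure of the $\ell$-weight spaces of standard modules over simply laced quantum affine algebras*, arXiv:1402.1069.
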